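\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\T}{\mathbf T}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\avg}{avg}

\title{Stable approximation of Helmholtz solutions\\ in convex domains using evanescent plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evanescent plane waves are known to give stable integral representations of Helmholtz solutions in the disk and in the three-dimensional ball.
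We first prove that on every bounded convex domain, in every dimension $n\ge2$, each $H^1$ solution is the sum of a series of normalized evanescent plane waves, with an $\ell^2$ bound on the coefficients that is uniform in the wavenumber $\kappa$.
The waves do not depend on the solution, and only $O((\kappa+\Lambda)^{n-1})$ of them have decay rate below $\Lambda$.
In the ball they form a discrete frame with bounds independent of $\kappa$.
We then construct continuous frames on a class of domains that contains all planar convex domains and all convex polytopes. For polytopes the ratio of the frame bounds grows at most like a power of $\log\kappa$.
Finally, we show that convexity is necessary for these results but not sufficient for the frame property: for $n\ge3$, no family of evanescent plane waves is a frame on a circular cone.
\end{abstract}

\tableofcontents

\section{Introduction}

Trefftz methods for the Helmholtz equation
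\begin{equation}\label{helm}
\Hh u:=\Delta u+\kappa^2u=0,\qquad \kappa>0,
\end{equation}
use exact solutions as basis functions on each cell of a mesh \cite{HMP}. The usual choice is a set of propagative plane waves $e^{i\kappa\mathbf d\cdot x}$, with $\mathbf d$ a real unit vector. Such sets are nearly linearly dependent. In floating-point arithmetic an approximation is then useful only if its coefficients are of moderate size \cite{AH}, and propagative waves cannot meet this requirement for general solutions \cite{PHM,GMP}. \emph{Evanescent plane waves} (EPWs), for which $\mathbf d\in\C^n$ and $\mathbf d\cdot\mathbf d=1$, have been proposed as a remedy.

\paragraph{Known results in the disk and in the ball}
Parolin, Huybrechs and Moiola \cite[Th.~6.7]{PHM} for the disk, and Galante, Moiola and Parolin \cite[Th.~3.9]{GMP} for the 3D ball, proved that EPWs form a continuous frame for the $H^1$ solutions of \eqref{helm}. Equivalently, a \emph{Herglotz transform} maps a space of square-integrable densities isomorphically onto the solutions. The proofs use separation of variables. The frame bounds depend on $\kappa$, and this dependence is examined numerically. Both papers propose finite sets of EPWs and conjecture that they are stable. In the experiments of \cite{GMP}, $O(N)$ waves approximate the first $N$ spherical modes.

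For smoother solutions on two-dimensional Cartesian cells, Galante, Despr\'es and Parolin \cite{GDP} prove error and coefficient bounds under a non-resonance condition. The extension of the Herglotz representation to general domains and to discrete sets of EPWs is listed as open in \cite{MGP}.

\paragraph{Extension to convex domains}
We address both questions in every dimension $n\ge2$, in the $\kappa$-weighted $H^1$ norm of \cite{GMP}.

Section~\ref{s:epw} introduces a metric on the set of complex wave vectors, which measures the angle between nearby EPWs. Our approximation sets are nets for this metric.

Section~\ref{s:disc} contains the main result, Theorem~\ref{main}. On \emph{every} bounded convex domain, any sufficiently fine net represents all solutions, with a coefficient bound independent of $\kappa$. For solutions that extend past the boundary, $O(\kappa^{n-1})$ waves give an error that is exponentially small in $\kappa$. Theorem~\ref{ball} shows that in the ball the net is a frame with bounds independent of $\kappa$. This makes \cite[Th.~3.9]{GMP} discrete, uniform in $\kappa$ and valid in all dimensions, and it proves the $O(N)$ count for our sets.

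Section~\ref{s:cont} asks whether the isomorphism theorem itself holds on every convex domain. Theorem~\ref{herglotz} proves it under a geometric condition satisfied by all planar convex domains, convex polytopes, and $C^2$ bodies of positive curvature. Theorem~\ref{cone} disproves it for the circular cone in dimension $n\ge3$, whatever the measure on the waves. Proposition~\ref{nonconvex} excludes non-convex domains. In particular, a bounded Lipschitz domain in the plane carries a frame of EPWs if and only if it is convex.

\paragraph{Origin of the methods}
That solutions on convex sets are superpositions of exponential solutions is the fundamental principle of Ehrenpreis \cite{Eh}, made explicit by Berndtsson and Passare \cite{BP}. Our concern is its quantitative form. Proposition~\ref{rep} patches together averaged Green functions of Faddeev type \cite{Fa}. The metric is the Hessian of the logarithmic Laplace transform of the domain, as in \cite{BE}, and the passage from integrals to sums is the usual oscillation argument \cite{FG}. In section~\ref{s:cont} we measure a functional by its potential outside the domain and use Plancherel's theorem in supporting half-spaces. This scheme is modelled on the Paley--Wiener theorems for holomorphic functions on planar convex domains of Lutsenko--Yulmukhametov \cite{LY} and Isaev--Yulmukhametov \cite{IY}.

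\section{Evanescent plane waves}\label{s:epw}

\subsection{Definition}

Except in section~\ref{s:neg}, $\Omega\subset\R^n$ is open and convex, and $B_r\subset\Omega\subset B_R$ for two balls centred at the origin. Its support function is $h(\eta):=\sup_{x\in\Omega}\eta\cdot x$. We fix an arbitrary $\kappa_0>0$ and consider all $\kappa\ge\kappa_0$. The constants $c,C>0$, and those implied by $\asymp$, depend only on $\Omega$ and $\kappa_0$, and \emph{never on $\kappa$}. For an open set $U$ let
\[
\|u\|_{\kappa,U}^2:=\|u\|_{L^2(U)}^2+\kappa^{-2}\|\nabla u\|_{L^2(U)}^2,\qquad
\B(U):=\{u\in H^1(U):\Hh u=0\}.
\]
We write $\B:=\B(\Omega)$ and $\|\cdot\|_\B:=\|\cdot\|_{\kappa,\Omega}$. The outgoing fundamental solution of $\Hh$ is denoted by $G$.

\begin{definition}[Evanescent plane waves]
For $\zeta=\eta+i\xi\in\C^n$ let $e_\zeta(x):=e^{\zeta\cdot x}$, and set
\[
s(\zeta):=\zeta\cdot\zeta+\kappa^2,\qquad V:=\{s=0\},\qquad K(\eta):=\int_\Omega e^{2\eta\cdot x}\dd x .
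\]
The EPWs are the functions $e_\zeta$ with $\zeta\in V$. We normalize them as
$\psi_\zeta:=e_\zeta/\sqrt{K(\eta)}$ in $L^2(\Omega)$ and as $\phi_\zeta:=e_\zeta/\|e_\zeta\|_\B$ in $\B$.
\end{definition}

Thus $\zeta=i\kappa\mathbf d$, and $|\eta|$ is the decay rate of the wave. Functions of $\eta$ are also regarded as functions of $\zeta$. On $V$,
\begin{equation}\label{norms}
|\zeta|^2=\kappa^2+2|\eta|^2,\qquad \|e_\zeta\|_\B^2=2(1+|\eta|^2/\kappa^2)K(\eta).
\end{equation}
For a compactly supported $f$ we always write $F(\zeta):=\int f e_\zeta\dd x$.

\subsection{A metric on the wave vectors}

Let $b(\eta)$ and $\Sigma_\eta$ be the mean and the covariance matrix of the probability density $e^{2\eta\cdot x}/K(\eta)$ on $\Omega$. Set
\[
|\theta|_\eta:=|\Sigma_\eta^{1/2}\theta|\quad(\theta\in\C^n),\qquad
|x|^*_\eta:=|\Sigma_\eta^{-1/2}x|\quad(x\in\R^n),\qquad D(\eta):=K(\eta)e^{-2h(\eta)}.
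\]
The Hermitian metric $|\cdot|_\eta$ is the infinitesimal angle in $L^2(\Omega)$ between the lines $\C e_\zeta$. Let $d$ be its geodesic distance on $\C^n$, and let $\mu_0$ be the volume measure that it induces on $V$.

\begin{lemma}\label{geom}
There is $c_1>0$ such that, for all $\eta,\eta'\in\R^n$:
\begin{enumerate}
\item[(a)] $\{x:|x-b(\eta)|^*_\eta\le c_1\}\subset\Omega$, $\ |\eta|_\eta\le C$, $\ 0\le h(\eta)-\eta\cdot b(\eta)\le C$, and $D(\eta)\asymp(\det\Sigma_\eta)^{1/2}$.
\item[(b)] $c(1+|\eta|)^{-2}I\le\Sigma_\eta\le R^2I$.
\item[(c)] If $|\eta'-\eta|_\eta\le c_1$, then $\Sigma_{\eta'}\asymp\Sigma_\eta$, $\ K(\eta')\asymp K(\eta)e^{2(\eta'-\eta)\cdot b(\eta)}$, and $|\eta'-\eta|\le(1+|\eta|)/2$.
\item[(d)] $b$ is a diffeomorphism of $\R^n$ onto $\Omega$, and $|b(\eta')-b(\eta)|^*_\eta\ge c\min\{|\eta'-\eta|_\eta,c_1\}$. If $|\eta'-\eta|_\eta\le c_1$, then also $|b(\eta')-b(\eta)|^*_\eta\le C|\eta'-\eta|_\eta$.
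\item[(e)] The maps $\zeta\mapsto a\zeta$, $1\le a\le2$, are uniformly bi-Lipschitz for $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $x'=\Sigma_\eta^{-1/2}(x-b(\eta))$ has the density $p(x')=(\det\Sigma_\eta)^{1/2}e^{2\eta\cdot x}1_\Omega(x)/K(\eta)$, which is log-concave with mean zero and identity covariance. Every such density satisfies $p\le C$ on $\R^n$ and $p\ge c$ on $B_c$, with constants depending only on $n$ \cite[Th.~5.14]{LV}. By log-concavity and $\int p=1$, it follows that $p(x')\le Ce^{-c|x'|}$. The relations $p\asymp1$ on $B_c$ and $\sup p\asymp1$ give (a).

Let $x^*\in\overline\Omega$ maximize $\eta\cdot x$, and let $t=(1+|\eta|)^{-1}$. On the ball $(1-t)x^*+tB_r\subset\Omega$ we have $\eta\cdot x\ge h(\eta)-2R$, so $p\ge c$ and $|x'|\le C$ there. This gives the lower bound in (b); the upper bound is clear.

Passing from $\eta$ to $\eta'$ multiplies $p$ by $e^{2\theta\cdot x'}$ with $|\theta|=|\eta'-\eta|_\eta$. If $|\theta|$ is small, the product is still bounded below on $B_c$ and decays exponentially. Its mass is therefore $\asymp1$ and its covariance is $\asymp I$. Together with (b) this proves (c).

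The Jacobian matrix of $b=\frac12\nabla\log K$ is $2\Sigma_\eta$. With $\theta=\eta'-\eta$ we have $\theta\cdot(b(\eta')-b(\eta))=2\int_0^1|\theta|^2_{\eta+t\theta}\dd t$, so (c) gives the inequalities in (d). For $y\in\Omega$ the function $\log K(\eta)-2\eta\cdot y$ tends to $+\infty$ at infinity, and $b(\eta)=y$ at its minimum.

Finally, (a) and (c) give $\Sigma_{a\eta}\asymp\Sigma_\eta$ for $1\le a\le1+c$. Iterating gives (e).
\end{proof}

By (c), $d(\zeta,\zeta')\asymp|\zeta-\zeta'|_\eta$ whenever one of the two is small. By (a) and (b),
\begin{equation}\label{decay}
K(\eta)\ge c(1+|\eta|)^{-n}e^{2h(\eta)},\qquad
|\psi_\zeta(x)|\le C(1+|\eta|)^{n/2}e^{-|\eta|\dist(x,\partial\Omega)}\quad\forall x\in\Omega.
\end{equation}
The next lemma says that $V$ is uniformly smooth in this metric. Put $V(z,\delta):=\{\zeta\in V:d(\zeta,z)<\delta\}$.

\begin{lemma}\label{flat}
Let $z\in V$ and $|\Re z-\eta_0|_{\eta_0}\le c_1$. In the coordinates $\zeta'=\Sigma_{\eta_0}^{1/2}\zeta$ we have $s=\zeta'\cdot A\zeta'+\kappa^2$ with $A=\Sigma_{\eta_0}^{-1}$, and the complex gradient $\partial's=2A\zeta'$ satisfies
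\begin{equation}\label{grad}
\|A\|\le C|\partial's(z)|.
\end{equation}
Moreover, there are $c_2,c_3>0$ such that $\mu_0(V(z,\delta))\asymp\delta^{2n-2}$ for $\delta\le2c_2$, and, for every entire $H$,
\begin{equation}\label{cauchy}
|H(\zeta)-H(z)|^2\le C\,d(\zeta,z)^2\int_{V(z,c_2)}|H|^2\dd\mu_0\qquad\forall\zeta\in V(z,c_3).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\Sigma_{\eta_0}^{1/2}$ and $\eta=\Re z$, so that $\partial's(z)=2S^{-1}z$. We have $|S^{-1}z|\ge|z|/R\ge\kappa_0/R$. Since $|S\eta|\asymp|\eta|_\eta\le C$, we also have $|\eta|^2=S\eta\cdot S^{-1}\eta\le C|S^{-1}z|$. On the other hand $\|A\|\le C(1+|\eta|)^2$ by Lemma~\ref{geom}(b,c). This proves \eqref{grad}.

By \eqref{grad}, in a $\zeta'$-ball of fixed radius around $z$, the set $V$ is the graph over its tangent hyperplane of a holomorphic function with gradient at most $1$. The volume estimate follows, and \eqref{cauchy} is Cauchy's estimate in this chart.
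\end{proof}

\subsection{Nets of plane waves}

\begin{definition}[Nets]
A set $Z\subset V$ is \emph{$\epsilon$-separated} if its points have mutual $d$-distances at least $\epsilon$. It is \emph{$\epsilon$-dense} if every point of $V$ is within distance $\epsilon$ of $Z$. It is an \emph{$\epsilon$-net} if it has both properties. For $\Lambda\ge1$ we put $Z_\Lambda:=\{\zeta\in Z:|\eta|\le\Lambda\}$.
\end{definition}

Any maximal $\epsilon$-separated subset of $V$ is an $\epsilon$-net.

\begin{lemma}\label{count}
For $\rho\ge1$ we have $\mu_0(V\cap\{|\zeta|\le\rho\})\le C\rho^{n-1}$. If $Z$ is $\epsilon$-separated, then $\#Z_\Lambda\le C_\epsilon(\kappa+\Lambda)^{n-1}$.
\end{lemma}

\begin{proof}
Since $\partial_{\zeta_j}\partial_{\bar\zeta_k}\log K=(\Sigma_\eta)_{jk}$, the measure $\mu_0$ is a constant multiple of $(i\partial\bar\partial\log K)^{n-1}$ on $V$. We use the Chern--Levine--Nirenberg inequality \cite[Ch.~III, (3.3)]{De}: for a smooth plurisubharmonic $\varphi$ and a complex hypersurface $X$ in $\{|\zeta|<2\}$,
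\[
\int_{X\cap\{|\zeta|\le1\}}(i\partial\bar\partial\varphi)^{n-1}\le C_n\,(\sup|\varphi|)^{n-1}\operatorname{vol}X .
\]
Take $\varphi=\log K(\rho\eta)-\log K(0)$, so that $|\varphi|\le4R\rho$, and $X=\rho^{-1}V\cap\{|\zeta|<2\}$. The volume of $X$ is at most $C_n$ because $V$ has degree two. This proves the first claim.

For small $\delta=\delta(\epsilon)$, the sets $V(z,\delta)$ with $z\in Z_\Lambda$ are disjoint, have measure $\asymp\delta^{2n-2}$, and lie in $\{|\zeta|\le C(\kappa+\Lambda)\}$. The second claim follows.
\end{proof}

Let $\mathcal N(\Lambda):=\log^n(1+\Lambda)$ if $\Omega$ is a polytope, and $\mathcal N(\Lambda):=\Lambda^n$ otherwise.

\begin{lemma}\label{upper}
Let $Z$ be $\epsilon$-separated, and let $(c_\zeta)$ be supported on the points of $Z$ with $a\le1+|\eta|\le a'$. Then
\begin{equation}\label{Xi}
\int_{\R^n}\Big|\sum c_\zeta\psi_\zeta\Big|^2\frac{\dd x}{\Xi(x)}\le C_\epsilon\|c\|_{\ell^2}^2,\qquad
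\Xi(x):=\int_{a/2\le1+|\eta|\le2a'}e^{2(\eta\cdot x-h(\eta))}D(\eta)\dd\eta .
\end{equation}
Consequently, $\|\sum_{Z_\Lambda}c_\zeta\phi_\zeta\|_\B^2\le C_\epsilon\,\mathcal N(\Lambda)\|c\|^2_{\ell^2}$ for all $c$.
\end{lemma}

\begin{proof}
Let $f\in L^2(\R^n)$ have compact support, and let $z\in Z$. Apply the sub-mean-value inequality to $F(\zeta)e^{-\zeta\cdot b(\Re z)}$ on the ellipsoid $\{|\zeta-z|_{\Re z}<c_1\}$. By Lemma~\ref{geom}(c), $|F(z)|^2/K(\Re z)$ is at most $C$ times the integral of $|F|^2K^{-1}\det\Sigma_\eta$ over this ellipsoid. The ellipsoids have overlap at most $C_\epsilon$, and $K^{-1}\det\Sigma_\eta\asymp e^{-2h}D$. Summing and using Plancherel's theorem in $\xi$ gives $\sum|F|^2/K\le C_\epsilon\int|f|^2\Xi$. This is the dual form of \eqref{Xi}.

The functions $\phi_\zeta$ and $\kappa^{-1}\partial_j\phi_\zeta$ are multiples of $\psi_\zeta$ by factors of modulus at most $1$. On $\Omega$ we have $\Xi\le\int_{|\eta|\le3\Lambda}D$ when $a'=1+\Lambda$, and $D\le|\Omega|$. This proves the last claim with $\Lambda^n$. If $\Omega$ is a polytope, triangulate it. A simplex with vertices $v_0,\dots,v_n$, on which $\eta\cdot x$ is largest at $v_0$, contributes at most $C\prod_{i\ge1}(1+|\eta\cdot(v_i-v_0)|)^{-1}$ to $D(\eta)$. The integral of this product over $|\eta|\le3\Lambda$ is at most $C\log^n(1+\Lambda)$.
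\end{proof}

\section{Stable discrete approximation}\label{s:disc}

We first represent $L^2$ solutions by integrals over $V$, then replace the integrals by sums over a net, and finally pass to the norm of $\B$.

\subsection{Representation of square-integrable solutions}

\begin{proposition}\label{rep}
If $u\in L^2(\Omega)$ solves \eqref{helm} and $f\in C_c^\infty(\Omega)$, then
\[
\Big|\int_\Omega fu\Big|^2\le C\|u\|_{L^2(\Omega)}^2\int_V\frac{|F|^2}{K}\dd\mu_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a partition of unity.}
Let $\delta>0$ be a small constant and let $\{\eta_j\}$ be a maximal $\delta$-separated subset of $\R^n$ for $d$. Put $b_j=b(\eta_j)$, $S_j=\Sigma_{\eta_j}^{1/2}$ and $E_j=\{|\eta-\eta_j|_{\eta_j}<c_1\}$. By Lemma~\ref{geom}(d), the ellipsoids $\{|y-b_j|^*_{\eta_j}<C_1\delta\}$ cover $\Omega$, with $C_1$ independent of $\delta$. Let $M_j$ be the ellipsoid with $2C_1\delta$ in place of $C_1\delta$.

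If $\delta$ is small, Lemma~\ref{geom} shows that $M_j\subset\Omega$, and that $M_j\cap M_k\ne\emptyset$ implies $|\eta_j-\eta_k|_{\eta_j}\le C\delta$ and $S_j^2\asymp S_k^2$. We call such indices \emph{neighbours}. Comparing volumes, each index has a bounded number of neighbours, and the $E_j$ have bounded overlap. Dividing bump functions by their sum, we obtain $\chi_j\in C_c^\infty(M_j)$ with $\sum\chi_j=1$ on $\Omega$. The first two derivatives of $\chi_j$ are bounded in the coordinates $y'=S_j^{-1}(y-b_j)$. Finally let $\rho_j(\eta)=\det S_j\,\rho(S_j(\eta-\eta_j))$, where $\rho$ is a fixed smooth probability density supported in $B_\delta$.

\emph{Step 2: an antisymmetric decomposition.}
For $g\in C_c^\infty(\Omega)$ put $\hat g(\zeta)=\int ge^{-\zeta\cdot y}\dd y$ and
\[
I_j(g):=(2\pi)^{-n}\int_{\C^n}\frac{F(\zeta)\hat g(\zeta)}{s(\zeta)}\,\rho_j(\eta)\dd\eta\dd\xi .
\]
Since $\widehat{\Hh g}=s\hat g$, Parseval's identity gives $I_j(\Hh g)=\int fg$. Define
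\[
g_{jk}:=\chi_k\Hh(\chi_ju)-\chi_j\Hh(\chi_ku)=2\dv(u\mathbf a)-u\dv\mathbf a,\qquad
\mathbf a:=\chi_k\nabla\chi_j-\chi_j\nabla\chi_k .
\]
Then $g_{jk}=-g_{kj}$, and $\sum_kg_{jk}=\Hh(\chi_ju)$ because $\Hh u=0$. Hence
\begin{equation}\label{cech}
\int fu=\sum_jI_j\big(\Hh(\chi_ju)\big)=\sum_{j,k}I_j(g_{jk})=\frac12\sum_{j,k}(I_j-I_k)(g_{jk}),
\end{equation}
where only neighbours contribute. To justify the rearrangement, note that $|F|\le C_{f,m}(1+|\zeta|)^{-m}e^{h(\eta)}$ for every $m$. For $\eta\in E_j$ and $y\in M_j$, Lemma~\ref{geom} gives $h(\eta)-\eta\cdot y\le C$, so $|\hat g_{jk}|\le C(1+|\zeta|)^Ce^{-h(\eta)}\|u\|_{L^2(\Omega)}$. Since $\sum\rho_j\le C$ and $(1+|\zeta|)^{-m}|s|^{-1}$ is integrable for large $m$, the double series converges absolutely.

\emph{Step 3: reduction to $V$.}
Fix neighbours $j,k$, and use the coordinates $y'$ and $\zeta'=S_j\zeta$. Primes denote functions, transforms and probability densities expressed in these coordinates. Then
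\[
(I_j-I_k)(g_{jk})=(2\pi)^{-n}\int_{\C^n}\frac{Fe^{-\zeta\cdot b_j}\,\hat g_{jk}'}{s}\,(\rho_j'-\rho_k')(\eta')\dd\eta'\dd\xi' .
\]
The function $\rho_j'-\rho_k'$ is bounded, has integral zero, and is supported in a cube of side $C\delta$ contained in $S_jE_j$. Integrating in one variable at a time, we can write it as $\dv X=2\sum_m\partial X_m/\partial\bar\zeta'_m$. Here $X(\eta')$ is a smooth field supported in the cube, with $|X|\le C$. We integrate by parts, using
\[
\frac{\partial}{\partial\bar\zeta_m'}\,\frac1s=\pi\,\frac{\overline{\partial_m's}}{|\partial's|^2}\,\mathrm dS',
\]
where $\mathrm dS'$ is Euclidean area on $V$ in the coordinates $\zeta'$. On $V_j:=V\cap\{\eta\in E_j\}$ we have $\mathrm dS'\asymp\mathrm d\mu_0$. Therefore
\begin{equation}\label{onV}
|(I_j-I_k)(g_{jk})|\le C\int_{V_j}|Fe^{-\zeta\cdot b_j}|\,\frac{|\hat g_{jk}'|}{|\partial's|}\dd\mu_0 .
\end{equation}

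\emph{Step 4: the local estimate.}
With $A=S_j^{-2}$ and $\mathbf a'=\chi_k\nabla'\chi_j-\chi_j\nabla'\chi_k$, we have $g_{jk}=2\dv'(uA\mathbf a')-u\dv'(A\mathbf a')$. The first term has transform $\partial's\cdot\widehat{u\mathbf a'}$, and $|\dv'(A\mathbf a')|\le C\|A\|$. By \eqref{grad}, on $V_j$ the quotient $|\hat g_{jk}'|/|\partial's|$ is at most a sum of $n+1$ terms $|\widehat{\beta u}{}'|$, where $|\beta|\le C$ and $\beta$ is supported in $M_j$.

By Lemma~\ref{flat}, each unit $\zeta'$-ball meets $V_j$ in a set of bounded measure. Also $|\eta'|\le C$ on $V_j$ and $|y'|\le C$ on $M_j$. The sub-mean-value inequality and Plancherel's theorem give
\[
\int_{V_j}|\widehat{\beta u}{}'|^2\dd\mu_0\le C\int_{|\eta'|\le C}\int_{\R^n}|\widehat{\beta u}{}'|^2\dd\xi'\dd\eta'\le C\,\frac{\|u\|^2_{L^2(M_j)}}{\det S_j}.
\]
By Lemma~\ref{geom}(a,c), $|e^{\zeta\cdot b_j}|^2\det S_j\asymp K(\eta)$ on $V_j$. So \eqref{onV} is at most $C\|u\|_{L^2(M_j)}\big(\int_{V_j}|F|^2K^{-1}\dd\mu_0\big)^{1/2}$. We insert this in \eqref{cech} and use the Cauchy--Schwarz inequality and the bounded overlaps.
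\end{proof}

\begin{proposition}\label{L2}
There is $\epsilon_1>0$ with the following property. Let $Z$ be $\epsilon_1$-dense, and $\epsilon$-separated for some $\epsilon>0$. Let $0\le t\le1$, and let $u\in L^2((1+t)\Omega)$ solve \eqref{helm}. Then $u=\sum_Zc_\zeta\psi_\zeta$ locally uniformly in $\Omega$, with
\[
\sum_Ze^{2rt|\eta|}|c_\zeta|^2\le C\|u\|^2_{L^2((1+t)\Omega)} .
\]
\end{proposition}

\begin{proof}
First let $t=0$, and suppose that $Z$ is $\delta$-dense with $\delta$ small. A maximal $\delta$-separated subset $Z'\subset Z$ is $2\delta$-dense. Let $f\in C_c^\infty(\Omega)$. The integral $J:=\int_V|F|^2K^{-1}\dd\mu_0$ is finite by \eqref{decay} and Lemma~\ref{count}.

For $z\in Z'$, apply \eqref{cauchy} to $H(\zeta)=F(\zeta)e^{-(\zeta-z)\cdot b(\Re z)}K(\Re z)^{-1/2}$, which satisfies $|H|^2\asymp|F|^2/K$ on $V(z,c_2)$. The sets $V(z,3\delta)$ cover $V$, so
\[
J\le C\delta^{2n-2}\sum_{z\in Z'}\Big(\frac{|F(z)|^2}{K(\Re z)}+\delta^2\int_{V(z,c_2)}\frac{|F|^2}{K}\dd\mu_0\Big)
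\le C\sum_{Z}\frac{|F|^2}{K}+C\delta^2J .
\]
In the last step we used that each point of $V$ lies in at most $C\delta^{2-2n}$ of the sets $V(z,c_2)$, by the volume estimate of Lemma~\ref{flat}. Fix $\delta$ with $C\delta^2\le1/2$. Proposition~\ref{rep} now gives $|\int fu|^2\le C\|u\|^2_{L^2(\Omega)}\sum_Z|F|^2/K$.

By the Hahn--Banach theorem there is $c\in\ell^2(Z)$, with $\|c\|_{\ell^2}\le C\|u\|_{L^2(\Omega)}$, such that $\int fu=\sum c_\zeta\int f\psi_\zeta$ for all $f$. The series $\sum c_\zeta\psi_\zeta$ converges locally uniformly by \eqref{decay} and Lemma~\ref{count}, and so its sum is $u$.

For $t>0$, rescaling turns the problem on $(1+t)\Omega$ into the problem on $\Omega$ with wavenumber $(1+t)\kappa$ and set $(1+t)Z$. By Lemma~\ref{geom}(e) this set is separated, and it is $\delta$-dense if $\epsilon_1=\delta/C$. We obtain an expansion in the waves normalized in $L^2((1+t)\Omega)$. It remains to note that $(1+t)\Omega\supset\Omega+B_{rt}$, whence
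\begin{equation}\label{dilate}
\|e_\zeta\|_{L^2((1+t)\Omega)}\ge e^{rt|\eta|}\|e_\zeta\|_{L^2(\Omega)} .\qedhere
\end{equation}
\end{proof}

\subsection{Splitting into solutions on larger domains}

\begin{lemma}\label{split}
Let $t_k:=2^{-k}\kappa_0/(8\kappa)$. Every $u\in\B$ is the sum of a series $\sum_{k\ge0}u_k$, convergent in $\B$, where $u_k$ solves \eqref{helm} in $(1+t_k)\Omega$ and
\[
\sum_k4^k\|u_k\|^2_{L^2((1+t_k)\Omega)}\le C\|u\|_\B^2 .
\]
\end{lemma}

\begin{proof}
Extend $u$ to a function on $\R^n$, supported in a fixed ball, with $\|u\|_{\kappa,\R^n}\le C\|u\|_\B$. For $0<\tau\le1$ let $D_\tau u(x)=u(e^{-\tau}x)$. In $e^\tau\Omega$ we have $\Hh D_\tau u=\kappa^2(1-e^{-2\tau})D_\tau u$. Hence $\Hh(2D_\tau-D_{2\tau})u=g_\tau$ in $e^\tau\Omega$, where
\[
g_\tau:=\kappa^2\big[(1-e^{-2\tau})^2D_\tau u+(1-e^{-4\tau})(D_\tau-D_{2\tau})u\big],\qquad
\|g_\tau\|_{L^2(\R^n)}\le C\kappa^3\tau^2\|u\|_\B .
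\]
We use the resolvent estimate $\|G*g\|_{L^2(B)}\le C_B\kappa^{-1}\|g\|_{L^2(B)}$, valid for $g$ supported in a ball $B$ and $\kappa\ge\kappa_0$ \cite[App.~A]{Ag}. It gives $\|G*g_\tau\|_{L^2(2\Omega)}\le C(\kappa\tau)^2\|u\|_\B$. The function
\[
U_\tau:=(2D_\tau-D_{2\tau})u-G*g_\tau
\]
solves \eqref{helm} in $e^\tau\Omega$, and $U_\tau\to u$ in $\B$ as $\tau\to0$. Put $\tau_k=2t_k$, $u_0=U_{\tau_0}$, and $u_k=U_{\tau_k}-U_{2\tau_k}$ for $k\ge1$. The term $u_0$ satisfies the required bound. So do the terms involving $G$, because $\sum4^k(\kappa\tau_k)^4\le C$.

What remains of $u_k$ is $(2D_\tau-3D_{2\tau}+D_{4\tau})u$, with $\tau=\tau_k$. This difference annihilates affine functions of the dilation parameter, and $\partial_\sigma^2D_\sigma u=D_\sigma(x\cdot\nabla)^2u$. By Taylor's formula, its norm in $L^2(e^{\tau/2}\Omega)$ is at most
$C\tau^2\big(\|\nabla u\|_{L^2(\Omega)}+\|\nabla^2u\|_{L^2(e^{-\tau/2}\Omega)}\big)$. Since $4^k\tau_k^2=\tau_0^2$, the contribution of these terms is at most
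\[
C\tau_0^2\Big(\|\nabla u\|^2_{L^2(\Omega)}+\int_\Omega\min\{\dist(x,\partial\Omega),\tau_0\}^2|\nabla^2u|^2\dd x\Big)\le C\tau_0^2\|\nabla u\|_{L^2(\Omega)}^2\le C\|u\|_\B^2 .
\]
Here we applied Caccioppoli's inequality to $\nabla u$ on balls of radius at most $\tau_0\asymp1/\kappa$.
\end{proof}

\subsection{Stable expansions on convex domains}

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a bounded convex domain containing $B_r$, and let $\kappa_0>0$. There is $\epsilon_0>0$ such that, for each $\epsilon\in(0,\epsilon_0]$, the following holds with a constant $C=C(\Omega,\kappa_0,\epsilon)$, for all $\kappa\ge\kappa_0$ and all $\epsilon$-nets $Z\subset V$.
\begin{enumerate}
\item[(i)] $\#Z_\Lambda\le C(\kappa+\Lambda)^{n-1}$ for all $\Lambda\ge1$.
\item[(ii)] Every $u\in\B$ has a locally uniformly convergent expansion
\[
\boxed{u=\sum_{\zeta\in Z}c_\zeta\phi_\zeta,\qquad \|c\|_{\ell^2}\le C\|u\|_\B .}
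\]
Moreover, $u$ is the limit in $\B$ of finite sums whose coefficients obey the same bound.
\item[(iii)] If $0<t\le1$ and $u\in\B((1+t)\Omega)$, then $u$ has an expansion with
\begin{equation}\label{weighted}
\sum_Ze^{2rt|\eta|}|c_\zeta|^2\le C\|u\|^2_{\kappa,(1+t)\Omega},
\end{equation}
and, for all $\Lambda\ge1/t$,
\[
\Big\|u-\sum_{Z_\Lambda}c_\zeta\phi_\zeta\Big\|_\B\le C\,\mathcal N(\Lambda)^{1/2}e^{-rt\Lambda}\|u\|_{\kappa,(1+t)\Omega} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{count}. For (ii) we use only that $Z$ is separated and $\epsilon_1$-dense. Split $u$ by Lemma~\ref{split}, and write $u_k=\sum a^k_\zeta\psi_\zeta$ by Proposition~\ref{L2} with $t=t_k$. Since $\sum_k4^{-k}e^{-2rt_k|\eta|}\le C(1+|\eta|^2/\kappa^2)^{-1}$, the Cauchy--Schwarz inequality gives
\[
\sum_\zeta\Big(1+\frac{|\eta|^2}{\kappa^2}\Big)\Big(\sum_k|a^k_\zeta|\Big)^2\le C\sum_k4^k\sum_\zeta e^{2rt_k|\eta|}|a_\zeta^k|^2\le C\|u\|_\B^2 .
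\]
By \eqref{norms} and \eqref{decay}, $c_\zeta:=\sqrt{2(1+|\eta|^2/\kappa^2)}\sum_ka_\zeta^k$ gives the expansion. The partial sums $u_0+\dots+u_k$ converge to $u$ in $\B$, and their coefficients obey the same bound. These coefficients decay exponentially in $|\eta|$, so by (i) the corresponding series converge in $\B$. Truncating them completes the proof of (ii).

For (iii), apply (ii) on $(1+t)\Omega$, rescaling as in Proposition~\ref{L2}. This is allowed if $\epsilon_0=\epsilon_1/C$. Then \eqref{weighted} follows from \eqref{dilate} and \eqref{norms}. By Lemma~\ref{upper}, the terms with $2^j\Lambda<|\eta|\le2^{j+1}\Lambda$ have a sum of norm at most $C\mathcal N(2^{j+1}\Lambda)^{1/2}e^{-rt2^j\Lambda}\|u\|_{\kappa,(1+t)\Omega}$. We sum over $j\ge0$, using $t\Lambda\ge1$ and $\mathcal N(2\Lambda)\le2^n\mathcal N(\Lambda)$.
\end{proof}

In the terminology of \cite[Def.~4.1]{GMP}, the sets $\{\phi_\zeta\}_{\zeta\in Z_\Lambda}$ are a stable discrete approximation with stability exponent zero. The stability constant depends neither on the tolerance nor on $\kappa$. From now on $\epsilon$ and $Z$ are as in Theorem~\ref{main}, and constants may depend on $\epsilon$.

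\subsection{Wavenumber-independent frame bounds in the ball}

The spherical waves of degree $l$ are $|x|^{1-n/2}J_\nu(\kappa|x|)Y(x/|x|)$, where $\nu=l+n/2-1$ and $Y$ is a spherical harmonic of degree $l$. For orthonormal $Y$ they are orthogonal in $L^2(B_a)$ for every $a$. Their squared norm is $\kappa^{-2}M_\nu(\log(\kappa a))$, where
\[
M_\nu(\sigma):=\int_0^{e^\sigma}J_\nu(x)^2x\dd x .
\]

\begin{lemma}\label{bessel}
There are absolute constants $C,\alpha>0$ such that, for $\nu\ge0$, $\sigma\in\R$ and $0<\delta\le t\le1$,
\[
M_\nu(\sigma)-M_\nu(\sigma-\delta)\le C(\delta/t)^\alpha M_\nu(\sigma+t),\qquad
M_\nu(\sigma+t)\le e^{2(\nu+1)t}M_\nu(\sigma).
\]
\end{lemma}

\begin{proof}
Write $M=M_\nu$, $y(\sigma)=J_\nu(e^\sigma)$ and $q(\sigma)=e^{2\sigma}-\nu^2$. Bessel's equation is $y''+qy=0$, and it implies
\begin{equation}\label{ode}
M'=e^{2\sigma}y^2,\qquad 2M=y'^2+qy^2,\qquad 4M=(y^2)''+4qy^2 .
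\end{equation}
Differentiating and using the recurrence relations, one checks that
$2(\nu+1)M-M'=M_{\nu+1}'+2\nu M_{\nu+1}\ge0$. This gives the second inequality.

For the first we may assume $\delta\le t/16$. Put $a=\sqrt{\delta t}$ and $\vartheta=\sigma-\log\nu\in(-\infty,+\infty]$. In the first three cases below the increment of $M$ is at most $C(\delta/a)M(\sigma+a)$, which suffices.
\begin{itemize}
\item Let $\vartheta\le-a$. Since $J_\nu$ is positive and increasing on $(0,\nu]$, the function $M'$ increases up to $\sigma+a$.
\item Let $\vartheta\ge a$. On $[\sigma-\delta,\sigma]$ we have $qe^{-2\,\cdot}\ge ca$, so $M'\le CM/a$ by \eqref{ode}.
\item Let $|\vartheta|<a$ and $a^3e^{2\sigma}\le1$. On $[\sigma-a,\sigma]$ we have $|q|\le Ca^{-2}$, so the differential equation gives $\sup y^2\le Ca^{-1}\int y^2$ on this interval.
\item Let $|\vartheta|<a$ and $a^3e^{2\sigma}>1$. For $a\le\beta\le t/2$, take a bump function $0\le\chi\le1$ supported in $[\sigma+\beta,\sigma+2\beta]$, with $\int\chi\ge c\beta$ and $|\chi''|\le C\beta^{-2}$. On its support, $(\chi''+4q\chi)e^{-2\,\cdot}\le C\beta$. Testing the last identity of \eqref{ode} against $\chi$ gives $M(\sigma+\beta)\le C\big(M(\sigma+2\beta)-M(\sigma+\beta)\big)$. So $M(\sigma+\beta)$ grows by a factor $1+c$ each time $\beta$ is doubled, and $M(\sigma)\le C(a/t)^{c}M(\sigma+t)$.\qedhere
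\end{itemize}
\end{proof}

\begin{theorem}\label{ball}
Let $\Omega=B_1\subset\R^n$. With constants independent of $\kappa\ge\kappa_0$,
\[
c\|u\|_\B^2\le\sum_{\zeta\in Z}|(u,\phi_\zeta)_\B|^2\le C\|u\|_\B^2\qquad\forall u\in\B .
\]
Moreover, for $L\ge0$ and $0<\delta<1$ there is a set of at most $C\big(\kappa+(L+1)\log(2/\delta)\big)^{n-1}$ waves $\phi_\zeta$ that approximates every combination $u$ of spherical waves of degree at most $L$, with error at most $\delta\|u\|_\B$ and coefficient norm at most $C\|u\|_\B$.
\end{theorem}

\begin{proof}
We show that $c\mapsto\sum c_\zeta\psi_\zeta$ is bounded from $\ell^2(Z)$ to $L^2(B_1)$. As in Lemma~\ref{upper}, this implies that $c\mapsto\sum c_\zeta\phi_\zeta$ is bounded into $\B$, which is the upper frame bound. The lower bound then follows from Theorem~\ref{main}(ii).

Let $c^k$ be the part of $c$ with $2^k\le1+|\eta|<2^{k+1}$. Put $U_k=\sum c^k_\zeta\psi_\zeta$ and $t=2^{-k}$. For the ball, $D(\eta)\asymp(1+|\eta|)^{-(n+1)/2}$. Integrating in polar coordinates, we find that the weight in \eqref{Xi} satisfies $\Xi(x)\le Ce^{-c(1-|x|)/t}$ for $|x|\le e^t$. Hence, for $0<\delta\le1$,
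\[
\|U_k\|_{L^2(e^tB_1)}\le C\|c^k\|_{\ell^2},\qquad \|U_k\|_{L^2(e^{-\delta}B_1)}\le Ce^{-c\delta/t}\|c^k\|_{\ell^2}.
\]
Expanding $U_k$ in spherical waves and using Lemma~\ref{bessel}, we also get
\[
\|U_k\|_{L^2(B_1\setminus e^{-\delta}B_1)}\le C(\delta/t)^{\alpha/2}\|c^k\|_{\ell^2}\qquad(\delta\le t).
\]
For $j\ge k$, split $B_1$ at the radius $e^{-\delta}$ with $\delta=2^{-(j+k)/2}$. These bounds give
$|(U_j,U_k)_{L^2(B_1)}|\le C2^{-c(j-k)}\|c^j\|_{\ell^2}\|c^k\|_{\ell^2}$. Summing over $j$ and $k$ proves the claim.

If $u$ has degree at most $L$, its first derivatives have degree at most $L+1$. By the second inequality of Lemma~\ref{bessel}, $\|u\|_{\kappa,(1+t)B_1}\le C\|u\|_\B$ for $t=1/(L+1)$. By \eqref{weighted} and the upper frame bound, truncation to $Z_\Lambda$ has error at most $Ce^{-t\Lambda}\|u\|_\B$. We take $\Lambda=C(L+1)\log(2/\delta)$ and use Theorem~\ref{main}(i).
\end{proof}

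For $L\ge\max\{\kappa,1\}$ and fixed accuracy, the number of waves is proportional to the dimension $N\asymp L^{n-1}$ of the space being approximated. This is optimal up to a constant.

\section{Stable continuous approximation}\label{s:cont}

\subsection{Continuous frames and the cap condition}

For a positive $\sigma$-finite measure $\mu$ on $V$, the \emph{Herglotz transform} is
\[
\T v:=\int_Vv(\zeta)e_\zeta\dd\mu(\zeta),\qquad v\in L^2(\mu).
\]
We say that $\mu$ \emph{gives a frame} if $\T$ maps $L^2(\mu)$ boundedly onto $\B$. Then $\T$ is an isomorphism from $\mathcal A:=(\ker\T)^\perp$ onto $\B$, with $\tau_-\|v\|\le\|\T v\|_\B\le\tau_+\|v\|$ on $\mathcal A$. Equivalently,
\begin{equation}\label{frame}
\tau_-^2\|u\|_\B^2\le\int_V|(u,e_\zeta)_\B|^2\dd\mu\le\tau_+^2\|u\|_\B^2\qquad\forall u\in\B .
\end{equation}
Any parametrization or normalization of the waves can be absorbed into $\mu$, and discrete frames correspond to atomic measures.

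Suppose that $\T$ is bounded and that each $u\in\B$ has a density $v$ with
\begin{equation}\label{half}
\|u-\T v\|_\B\le\tfrac12\|u\|_\B,\qquad\|v\|_{L^2(\mu)}\le C_0\|u\|_\B .
\end{equation}
Iterating on the residual shows that $\mu$ gives a frame with $\tau_-\ge1/(2C_0)$. So frames are the same as the stable continuous approximations of \cite[Def.~3.1]{GMP}.

\begin{definition}[Cap condition]
The domain $\Omega$ satisfies the \emph{cap condition} if there are $A_0,N>0$ and, for each $t\in(0,1]$, a finite set $\mathcal L_t$ of functions $\ell(x)=\beta-\omega\cdot x$, with $|\omega|=1$ and $\ell>0$ on $\Omega$, such that:
\begin{enumerate}
\item[(C1)] each $y\in\partial\Omega$ has $\ell(y)\le t$ for some $\ell\in\mathcal L_t$;
\item[(C2)] for all $x\in\Omega$ and $T\ge1$, at most $A_0T^N$ functions $\ell\in\mathcal L_t$ have $\ell(x)\le Tt$.
\end{enumerate}
\end{definition}

In words, the boundary can be covered by caps of width $t$ with bounded overlap. Discarding the functions that exceed $t$ on all of $\partial\Omega$, we may assume $\#\mathcal L_t\le Ct^{-N}$.

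\begin{proposition}\label{examples}
The cap condition holds for convex polytopes, for convex $C^2$ domains with positive Gaussian curvature, and for all bounded convex domains in $\R^2$. It is preserved by finite intersections and Cartesian products.
\end{proposition}

\begin{proof}
For a polytope take the distances to the facet hyperplanes. For intersections and products take the union of the families. In the curved case take $\ell_y(x)=\mathbf n(y)\cdot(y-x)$, where $\mathbf n$ is the outer normal and $y$ runs through a maximal $c\sqrt t$-separated subset of $\partial\Omega$. Then (C1) and (C2) follow from $\ell_y(x)\le C|x-y|^2$ on $\partial\Omega$ and $\ell_y(x)\ge c|x-y|^2$ on $\Omega$.

Let $n=2$. Bounded factors in $\ell$ and $t$ are harmless, so we use the functions $\ell_p(x)=1-p\cdot x$ with $h(p)=1$, and we assume $t\le1/2$. The open arcs $\{y\in\partial\Omega:\ell_p(y)<t\}$ cover $\partial\Omega$. Choose a minimal finite subcover. Then (C1) holds, and each boundary point lies in at most two of the chosen arcs. For each chosen $p$ fix $y_p\in\partial\Omega$ with $\ell_p(y_p)=0$.

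Let $x\in\overline\Omega$ and $Tt\le1/2$, and consider the chosen $p$ with $\ell_p(x)\le Tt$. They satisfy $p\cdot x\ge1/2$, so $y_p$ is not a negative multiple of $x$. Divide them into two classes according to the side of the line $\R x$ on which $y_p$ lies, and order each class by the angle from $x$ to $y_p$.

If $p$ precedes $q$ in a class, then $y_p=\lambda x+\lambda'y_q$ with $\lambda,\lambda'\ge0$. Since $1\ge q\cdot y_p\ge\lambda/2$, we have $\lambda\le2$. Since $(p-q)\cdot y_q\le0$,
\[
\ell_q(y_p)=(p-q)\cdot y_p\le\lambda\big(\ell_q(x)-\ell_p(x)\big).
\]
At least one of the two elements $q$ that follow $p$ has $\ell_q(y_p)\ge t$, and hence $\ell_q(x)\ge\ell_p(x)+t/2$. Each class therefore has at most $4T+2$ elements.

Finally, there is a fixed finite set of points $x\in\partial\Omega$ such that every $p$ has $\ell_p(x)\le1/2$ at one of them. So there are at most $C/t$ chosen arcs in all, which gives (C2) for $Tt>1/2$.
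\end{proof}

\subsection{Herglotz integral representation}

Assume the cap condition, and fix an integer $m>N/2$. Let $t$ run through the values $2^{-k}t_*$, $k\ge0$, where $t_*:=\min\{1,r/8\}\kappa_0/\kappa$. To each $t$ and each $\ell=\beta-\omega\cdot x$ in $\mathcal L_t$ we attach the wave vectors
\[
\zeta=\rho\,\omega+i\xi\in V,\qquad \xi\in\omega^\perp,\quad\rho=\sqrt{|\xi|^2-\kappa^2},
\]
and the measure
\begin{equation}\label{mu}
\mathrm d\mu_{t,\ell}:=\kappa^2(\rho t)^{2m+1}e^{-2\rho(\beta+t)}\rho^{-1}\,1_{\{|\xi|^2>2\kappa^2\}}\dd\xi .
\end{equation}
Let $\mu_\infty:=\sum_{t,\ell}\mu_{t,\ell}$. We may regard it as a measure on the disjoint union of the parameter sets, since this does not affect \eqref{frame}. Let $\T_\infty$ be its Herglotz transform.

\begin{lemma}\label{bdd}
We have $\|\T_\infty v\|_\B\le C\|v\|_{L^2(\mu_\infty)}$.
\end{lemma}

\begin{proof}
For $\lambda=2^j\kappa$, $j\ge0$, let $v_\lambda$ be the part of $v$ with $\lambda\le\rho<2\lambda$. Write $U_\lambda=\T_\infty v_\lambda=\sum_{t,\ell}U_{\lambda,t,\ell}$, and put
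$\theta_{t,\ell}(x)=(\lambda t)^{2m+1}e^{-\lambda(t+\ell(x))}$. By (C2), $\sum_{\ell\in\mathcal L_t}e^{-\lambda\ell(x)}\le C(1+1/(\lambda t))^N$ for $x\in\Omega$. Hence $\sum_{t,\ell}\theta_{t,\ell}\le C$ on $\Omega$.

Let $0\le a\le2$. Plancherel's theorem on the hyperplane $\{\ell=\delta\}$, $\delta>0$, gives
\[
\int_{\{\ell=\delta\}}\frac{|\nabla^aU_{\lambda,t,\ell}|^2}{\theta_{t,\ell}}\le C\kappa^2\lambda^{2a-1}e^{-\lambda\delta}\|v_\lambda\|^2_{L^2(\mu_{t,\ell})}.
\]
We integrate in $\delta$, and sum over $(t,\ell)$ by the Cauchy--Schwarz inequality with weights $\theta_{t,\ell}$. The result is
\[
\|U_\lambda\|_{H^a(\Omega)}\le C\kappa\lambda^{a-1}\|v_\lambda\|_{L^2(\mu_\infty)} .
\]
The case $a=0$ bounds $\sum U_\lambda$ in $L^2(\Omega)$. Let $E$ be an extension operator that is bounded in $L^2$ and in $H^2$ \cite[Ch.~VI]{St}. For $\lambda\le\lambda'$,
\[
|(\nabla EU_\lambda,\nabla EU_{\lambda'})_{L^2(\R^n)}|\le\|\Delta EU_\lambda\|_{L^2}\|EU_{\lambda'}\|_{L^2}\le C\kappa^2\frac{\lambda}{\lambda'}\|v_\lambda\|\,\|v_{\lambda'}\| .
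\]
Summing gives $\|\nabla\sum U_\lambda\|_{L^2(\Omega)}\le C\kappa\|v\|$.
\end{proof}

\begin{lemma}\label{low}
Let $V_{\rm lo}:=V\cap\{|\eta|\le\kappa\}$ and $q:=n+N/2$. For $u\in\B$ and $f\in C_c^\infty(\Omega)$,
\[
\Big|\int_\Omega fu\Big|\le C\|u\|_\B\Big(\|F\|_{L^2(\mu_\infty)}+\kappa^q\sup_{V_{\rm lo}}|Fe^{-h}|\Big).
\]
\end{lemma}

\begin{proof}
Let $w=G*f$, let $\gamma(z)=\inf\{a>0:z\in a\Omega\}$, and consider the collar $\mathcal C=\{1<\gamma<1+4t_*/r\}$. Its width is $\asymp1/\kappa$. Radial reflection across $\partial\Omega$, followed by a cutoff at this scale, gives two extensions. The first, $\tilde u$, extends $u$ and is supported in the closure of $\Omega\cup\mathcal C$. The second, $\tilde w$, extends $w|_{\mathcal C}$ into $\Omega$. They satisfy $\|\tilde u\|_{\kappa,\mathcal C}\le C\|u\|_\B$ and $\|\tilde w\|_{\kappa,\Omega}\le C\|w\|_{\kappa,\mathcal C}$.

We have $\int fu=\int_{\R^n}(\kappa^2w\tilde u-\nabla w\cdot\nabla\tilde u)$. In the integral over $\Omega$ we may replace $w$ by $\tilde w$, because $w-\tilde w\in H_0^1(\Omega)$ and $\Hh u=0$. Thus
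\begin{equation}\label{green}
\Big|\int fu\Big|\le C\kappa^2\|u\|_\B\|w\|_{\kappa,\mathcal C}.
\end{equation}
Hardy's inequality gives $\int_0^a|\varphi|^2\le C\sum_{j\le m}a^{2j-2m}\int_0^{2a}\sigma^{2m}|\varphi^{(j)}|^2\dd\sigma$. We apply it to $w$ and $\kappa^{-1}\nabla w$ along rays from the origin. With $\mathcal S_t=\{4t/r\le\gamma-1\le8t/r\}$, we get
\begin{equation}\label{hardy}
\|w\|^2_{\kappa,\mathcal C}\le C\sum_t(\kappa t)^{2m}\sum_{j\le m+1}\kappa^{-2j}\int_{\mathcal S_t}|\nabla^jw|^2 .
\end{equation}

Let $z=\gamma y\in\mathcal S_t$ with $y\in\partial\Omega$, and choose $\ell\in\mathcal L_t$ with $\ell(y)\le t$. Since $\beta\ge r$ and $\gamma\le2$, we have $-\ell(z)=(\gamma-1)\beta-\gamma\ell(y)\ge t$. Also $-\ell(z)\le|z-y|\le Ct$. So $\mathcal S_t$ is covered by the slabs $\{t\le-\ell\le Ct\}$, $\ell\in\mathcal L_t$.

In the half-space $\{\ell<0\}$, the Fourier transform in the variables of $\omega^\perp$ gives Weyl's expansion
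\[
w(z)=-(2\pi)^{1-n}\int_{\omega^\perp}\frac{F(\zeta)e^{-\zeta\cdot z}}{2\rho}\dd\xi,
\]
where $\rho=-i\sqrt{\kappa^2-|\xi|^2}$ for $|\xi|<\kappa$. Split it as $w^{\rm hi}+w^{\rm lo}$ at $|\xi|^2=2\kappa^2$. For $j\le m+1$, Plancherel's theorem on the hyperplanes of the slab gives
\[
\kappa^4(\kappa t)^{2m}\kappa^{-2j}\int_{\{t\le-\ell\le Ct\}}|\nabla^jw^{\rm hi}|^2\le C\int|F|^2\dd\mu_{t,\ell}.
\]
In the slab $|e^{-\zeta\cdot z}|\le e^{-h(\eta)}$, and $\int_{|\xi|^2\le2\kappa^2}|\rho|^{-1}\dd\xi\le C\kappa^{n-2}$. Therefore
$\kappa^{-j}|\nabla^jw^{\rm lo}|\le C\kappa^{n-2}\sup_{V_{\rm lo}}|Fe^{-h}|$.
Finally, the $\mathcal S_t$ have bounded volume and $\sum_t(\kappa t)^{2m}\#\mathcal L_t\le C\kappa^N$. We insert these bounds in \eqref{hardy} and \eqref{green}.
\end{proof}

\begin{theorem}\label{herglotz}
Let $\Omega$ satisfy the cap condition. There is $C_*\ge1$, independent of $\kappa\ge\kappa_0$, such that the measure
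\[
\mu:=\mu_\infty+\sum_{\zeta\in Z_\Lambda}\|e_\zeta\|_\B^{-2}\,\delta_\zeta,\qquad\Lambda:=C_*(\kappa/\kappa_0)^{4q},
\]
gives a frame. Thus $\T:\mathcal A\to\B$ is an isomorphism. Its bounds satisfy $\tau_-\ge c$ and $\tau_+\le C(1+\kappa)^{2nq}$. If $\Omega$ is a polytope, then
\[
c\le\tau_-\le\tau_+\le C\log^{n/2}(2+\kappa).
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{bdd} and~\ref{upper} give $\tau_+\le C\mathcal N(\Lambda)^{1/2}$, and hence both upper bounds. It remains to verify \eqref{half}. Let $\|u\|_\B=1$. By Lemma~\ref{low} and the Hahn--Banach theorem in $L^2(\mu_\infty)\times C(V_{\rm lo})$,
\[
u=\T_\infty v+u^{\rm lo},\qquad u^{\rm lo}=\int_{V_{\rm lo}}e^{-h(\eta)}e_\zeta\dd\nu(\zeta),
\]
where $\|v\|\le C$ and $\nu$ is a complex measure of total variation at most $C\kappa^q$. By Lemma~\ref{bdd}, $\|u^{\rm lo}\|_\B\le C$.

Put $t=(\kappa_0/\kappa)^{2q}$. On $(1+t)\Omega$ we have $|u^{\rm lo}|+\kappa^{-1}|\nabla u^{\rm lo}|\le C\kappa^q$, and $(1+t)\Omega\setminus\Omega$ has volume at most $Ct$. Hence $\|u^{\rm lo}\|_{\kappa,(1+t)\Omega}\le C$. By Theorem~\ref{main}(iii), the waves of $Z_\Lambda$ approximate $u^{\rm lo}$ with coefficient norm at most $C$ and error at most $C\Lambda^{n/2}e^{-rt\Lambda}$. Since $t\Lambda\ge\sqrt\Lambda$ and $\Lambda\ge C_*$, the error is below $1/2$ when $C_*$ is large.
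\end{proof}

For a polytope, this frame consists of finitely many waves together with waves that decay along the normals to the facets.

\subsection{Domains that carry no frame}\label{s:neg}

In this section $\kappa>0$ is fixed, and constants may depend on it.

\begin{proposition}\label{nonconvex}
Let $\Omega$ be a bounded Lipschitz domain that is not convex. Then no measure on $V$ gives a frame. Moreover, if $Z\subset V$ and $\#Z_\Lambda$ grows at most polynomially, then some $u\in\B$ has no expansion $\sum_Zc_\zeta\phi_\zeta$ with $c\in\ell^2$.
\end{proposition}

\begin{proof}
Let $\mu$ be a measure that gives a frame, or let $\mu=\sum_Z\|e_\zeta\|_\B^{-2}\delta_\zeta$. In both cases $Q_0(x):=\int e^{2\eta\cdot x}\dd\mu$ is finite on $\Omega$. In the first case this follows from \eqref{frame}, since evaluation at $x$ is bounded on $\B$. In the second it follows from $\|e_\zeta\|^2_\B\ge c_xe^{2\eta\cdot x+c_x|\eta|}$.

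Being convex, $Q_0$ is locally bounded on $\conv\Omega$. So every $\T v$ extends to a solution in $\conv\Omega$. Choose $z\in\conv\Omega\setminus\overline\Omega$. By unique continuation, $G(\cdot-z)\in\B$ has no such extension.
\end{proof}

The circular cylinder satisfies the cap condition by Proposition~\ref{examples}. The circular cone does not, because all its lateral supporting hyperplanes pass through the vertex. This is a genuine obstruction.

\begin{theorem}\label{cone}
Let $n\ge3$, $\kappa>0$ and $\Omega=\{(x',x_n):|x'|<x_n<1\}$. No measure on $V$ gives a frame for $\B$.
\end{theorem}

\begin{proof}
Suppose that \eqref{frame} holds. Put $\mathrm d\nu=|\zeta|^2\dd\mu$ and $Q(x)=\int e^{2\eta\cdot x}\dd\nu$. Applying \eqref{frame} to the Riesz representatives of the functionals $u\mapsto\partial_ju(x)$ gives
\[
Q(x)\asymp\sup\{|\nabla u(x)|^2:\|u\|_\B=1\}.
\]
Let $\delta_x=\dist(x,\partial\Omega)$. Interior estimates give $Q(x)\le C\delta_x^{-n}$. For the converse, let $y$ be a nearest boundary point, $\omega=(y-x)/\delta_x$, and $u=\partial_\omega G(\cdot-y-\delta_x\omega)$. By convexity the singularity of $u$ is at distance $\delta_x$ from $\Omega$. So $\|u\|_\B^2\le C\delta_x^{-n}$, while $|\partial_\omega u(x)|\ge c\delta_x^{-n}$ for small $\delta_x$. Hence
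\begin{equation}\label{Q}
Q(x)\asymp\delta_x^{-n}\qquad\text{near }\partial\Omega .
\end{equation}

For small $\delta>0$ and $\omega\in\mathbb S^{n-2}$ consider the points
\[
x_0=(0,\delta),\qquad y_\omega=\big((\tfrac34-\delta)\omega,\tfrac34\big),\qquad m_\omega=\tfrac12(x_0+y_\omega).
\]
All three are at distance $\delta/\sqrt2$ from $\partial\Omega$. Let $\avg$ denote the mean over $\omega$. From $\avg e^{a\omega_1}\asymp e^a(1+a)^{-(n-2)/2}$, for $a\ge0$, we get, with $\eta=(\eta',\eta_n)$,
\[
\avg e^{\eta\cdot y_\omega}\le C(1+|\eta'|)^{-(n-2)/4}\big(\avg e^{2\eta\cdot y_\omega}\big)^{1/2}.
\]
Now split the integral $\avg Q(m_\omega)=\int e^{\eta\cdot x_0}\avg e^{\eta\cdot y_\omega}\dd\nu$ at $|\eta'|=T$. On the part $|\eta'|>T$ we use the last estimate and the Cauchy--Schwarz inequality. On the other part we compare with the point $(0,\frac38+\frac\delta2)$ on the axis. This gives
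\[
\avg Q(m_\omega)\le CT^{-(n-2)/4}\,Q(x_0)^{1/2}\big(\avg Q(y_\omega)\big)^{1/2}+e^{T}Q\big(0,\tfrac38+\tfrac\delta2\big).
\]
By \eqref{Q}, $c\delta^{-n}\le CT^{-(n-2)/4}\delta^{-n}+Ce^T$. Letting $\delta\to0$ and then $T\to\infty$ gives a contradiction.
\end{proof}

Theorem~\ref{main} still applies to the cone. All solutions there have expansions with bounded coefficients, but the synthesis operator of the whole net is unbounded.

\section{Conclusions}

A bounded Lipschitz domain admits $\ell^2$ expansions of all solutions in a polynomially growing set of normalized EPWs exactly when it is convex. In that case the coefficient bound is uniform in the wavenumber. The stronger frame property holds on all convex domains in the plane and on convex polytopes in any dimension, but fails on some convex domains in every dimension $n\ge3$.

Several points are not settled here. The cap condition is sufficient for the frame property, and we have not shown it to be necessary. The upper frame bound is proved to be independent of $\kappa$ only for the ball; for polytopes a logarithmic factor remains. Our nets differ from the sampled sets of \cite{PHM,GMP}, so the conjectures about those particular sets remain open. Finally, we have not computed the threshold $\epsilon_0$, whose size matters for applications.

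\end{document}
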